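\documentclass[aps,prl,amsmath,amssymb,twocolumn,floatfix]{revtex4-2}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Breathing frequency of trapped bright matter-wave solitons:\\ exact factorization and rigorous bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small-amplitude breathing of a bright matter-wave soliton in a longitudinal harmonic trap without an ansatz for its shape. The Bogoliubov equations are reduced exactly to a product of two Schr\"odinger operators, from which the phase and center-of-mass modes are absent. For the one-dimensional Gross-Pitaevskii equation, this provides closed-form lower and upper bounds on the breathing frequency for every atom number and confinement. The bounds merge for weak and for strong traps. In addition, we obtain the weak-trap expansion through second order and, for the non-polynomial Schr\"odinger equation, the crossover from a self-bound to a trap-bound mode. The results are compared to earlier approximations and to a published measurement.
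\end{abstract}

\maketitle

Collective oscillations are among the most sensitive probes of a nonlinear wave, because their frequencies reflect the balance of forces that holds it together. For bright matter-wave solitons \cite{Khaykovich2002,Strecker2002}, that balance is between dispersion and atomic attraction. Experiments have measured the breathing frequency $\omega_{sol}$ of a fundamental soliton as a function of the atom number $N$ and the longitudinal trap frequency $\omega_z$ \cite{DiCarli2019}, and they have characterized higher-order solitons \cite{Luo2020} (see Ref.~\cite{Tamura2026} for a review). Di Carli \emph{et al.} \cite{DiCarli2019} compared their data to simulations and to a variational formula based on Ref.~\cite{Carr2002}. The two predictions differed for weak traps, and both exceeded the data for large $N$.

In this letter, we enclose $\omega_{sol}$ between explicit bounds that hold for all $N$ and $\omega_z$. Previous analytical results are approximate, one-sided, or restricted to a limit. Sum rules give upper bounds \cite{Stringari1996}. Without a trap, the one-dimensional Gross-Pitaevskii equation (1D-GPE) has a continuum of excitations but no discrete breathing mode \cite{Kaup1990}, and such a mode appears when an attractive quintic term is added \cite{Pelinovsky1998,Martel2023}. For shallow traps, Sroyngoen and Anglin obtained the spectrum by matched asymptotics \cite{Sroyngoen2025}. Our starting point is a factorization that Chang \emph{et al.} \cite{Chang2007} and Martel \cite{Martel2023} used for untrapped solitons. We show that it remains exact in a harmonic trap of any strength, up to a shift of the squared frequency. To our knowledge, this extension and the bounds that follow from it are new. All proofs are given in the Supplemental Material.

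For atoms with mass $m$, scattering length $a<0$ and radial trap frequency $\omega_r$, the free soliton has the size $l=a_r^2/(N|a|)$, with $a_r=\sqrt{\hbar/(m\omega_r)}$. We define
\begin{equation}
k=\frac{N|a|}{a_r},\qquad \omega_b=\frac{k^2\omega_r}{2},\qquad \lambda=\frac{\omega_z}{2\omega_b},
\end{equation}
where $\hbar\omega_b$ is the energy needed to remove an atom from the free soliton. With lengths in units of $l$ and frequencies in units of $2\omega_b$, the normalized longitudinal wave function obeys
\begin{equation}\label{eq:model}
i\partial_t\psi=\left[-\tfrac12\partial_z^2+\tfrac12\lambda^2z^2+F'(|\psi|^2)\right]\psi .
\end{equation}
The interaction energy density is $F(n)=-n^2$ for the 1D-GPE, and $F(n)=-2n^2/(1+\sqrt{1-2k^2n})$ for the non-polynomial Schr\"odinger equation (NPSE) \cite{Salasnich2002}. We denote the density of the stationary soliton by $n(z)$ and its chemical potential, without the radial zero-point energy, by $\mu$. As in the simulations of Ref.~\cite{DiCarli2019}, $\omega_{sol}$ is the lowest non-zero frequency of an even excitation.

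Apart from the phase mode and the center-of-mass mode, the Bogoliubov frequencies $\omega$ of Eq.~\ref{eq:model} are exactly those of
\begin{equation}\label{eq:fact}
M_-M_+h=(\omega^2-\lambda^2)\,h ,
\end{equation}
with two Schr\"odinger operators $M_\pm$. For the 1D-GPE, they are
\begin{align}
M_-&=H+D,\qquad M_+=H+3D,\label{eq:Mpm}\\
H&=-\tfrac12\partial_z^2+\tfrac12\lambda^2z^2-\mu,\\
D(z)&=\frac{2\lambda^2}{n(z)}\int_z^\infty t\,n(t)\,dt .\label{eq:D}
\end{align}
The deep mean-field well of the soliton has cancelled. What remains is the bare oscillator and a potential $D$ that increases with $|z|$ and satisfies $0<D\le\lambda$.

A first consequence concerns the entire spectrum of the 1D-GPE. With $\nu=\lambda/2-\mu$, the even modes $j=0,2,\dots$ and the odd modes $j=1,3,\dots$ obey
\begin{equation}\label{eq:ladder}
\nu+j\lambda<\omega_j\le\nu+(j+2)\lambda .
\end{equation}
Exactly one mode of each parity therefore lies between consecutive oscillator levels of that parity. The asymptotic spectrum of Ref.~\cite{Sroyngoen2025} has this structure, and Eq.~\ref{eq:ladder} establishes it for every $\lambda$. The breathing mode, $\omega_{sol}=2\omega_b\,\omega_0$, is further confined to
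\begin{equation}\label{eq:Ebound}
E\le\omega_0\le\sqrt{E^2+\lambda^2},
\end{equation}
where $E$ is the lowest eigenvalue of $H+2D$.

Our main result requires no knowledge of $n(z)$ or $\mu$. For the 1D-GPE with any $N$ and $\omega_z>0$,
\begin{equation}\label{eq:lower}
\omega_{sol}^2\ \ge\ 4\omega_z^2+\frac{1+4x}{(1-x)^2(1+x)^4}\,\omega_b^2 ,
\end{equation}
where $x\in(0,1)$ solves $x=\lambda(1-x^2)^2$. Two simpler and weaker statements are
\begin{equation}\label{eq:simple}
\omega_{sol}^2\ge4\omega_z^2+\omega_b^2+\tfrac12\omega_b\omega_z,\quad\
\omega_{sol}>\omega_b+\tfrac12\omega_z .
\end{equation}
Attraction thus always raises the frequency above the non-interacting value $2\omega_z$, and the trap always raises it above $\omega_b$. From the other side,
\begin{align}
\omega_{sol}&\le2\omega_b\sqrt{\lambda^2+(\bar\nu+\bar D)(\bar\nu+3\bar D)},\label{eq:upper}\\
\omega_{sol}&\le2\omega_z+\omega_b+\sqrt{8\omega_b\omega_z/\pi},\label{eq:upper2}
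\end{align}
with
\begin{equation}\label{eq:bars}
\begin{split}
\bar\nu&=\frac12+\frac\lambda2+\frac{\pi^2\lambda^2}{24},\\
\bar D&=\frac{\lambda^{3/2}}{\sqrt\pi}+\frac{\lambda^2}{2}+\frac{\pi^2+6}{12\sqrt\pi}\,\lambda^{5/2}.
\end{split}
\end{equation}
Both upper bounds hold for all $\lambda$, and the first is the useful one for weak traps. The ratio of the better upper bound to the lower bound tends to one for $\lambda\to0$ and for $\lambda\to\infty$.

For weak traps, we determine the frequency itself,
\begin{equation}\label{eq:series}
\begin{split}
\frac{\omega_{sol}}{\omega_b}={}&1+\lambda+\frac{4}{\sqrt\pi}\lambda^{3/2}\\
&+\left[\frac{\pi^2}{12}+\frac{8(2-\ln2)}{\pi}\right]\lambda^2+O(\lambda^{5/2}).
\end{split}
\end{equation}
The first two terms are the lowest frequency of Ref.~\cite{Sroyngoen2025}. The next two terms and the control of the remainder go beyond that result. The variational formula instead tends to $(4/\pi)\omega_b$, which is 27\% too large, and it has no term linear in $\omega_z$. The reason is that the mode function $h$ extends over the oscillator length of the trap, which a change of the soliton width cannot describe.

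\begin{table}[t]
\caption{Breathing frequency $\omega_{sol}/2\pi$ in Hz for cesium with $a=-5.4\,a_0$ and $\omega_r=2\pi\times95$\,Hz. All entries are evaluations of closed formulas. The bounds are Eqs.~\ref{eq:lower} and \ref{eq:upper}, rounded outwards.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & $\omega_z/2\pi$ & Shallow trap \cite{Sroyngoen2025} & Bounds & Variational \cite{DiCarli2019}\\
\hline
1450 & 1.0 & 10.7 & 10.8--11.1 & 13.2\\
1450 & 2.0 & 11.2 & 11.7--12.5 & 14.0\\
1700 & 4.3 & 16.2 & 17.9--19.8 & 21.0
\end{tabular}
\end{ruledtabular}
\end{table}

We compare the bounds to the earlier formulas in Table~\ref{tab}, for parameters of Ref.~\cite{DiCarli2019}. In each row, both formulas lie outside of the allowed interval. The last row corresponds to quench Q3 of that experiment, if we use the scattering length listed for quenches Q2 and Q4. The measured value, $12.8(4)$\,Hz, is well below our lower bound, and it would require $N|a|$ to be smaller by about a quarter or more. No improved solution of the linearized 1D-GPE can remove this discrepancy. Its cause must lie in the parameters or in effects outside of that model, such as the finite oscillation amplitude suggested in Ref.~\cite{DiCarli2019}.

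Radial motion changes the character of the mode in very weak traps. It adds a term $-\beta n^2$ to $F'$, with $\beta=3k^2/2$ for the NPSE. In Eq.~\ref{eq:fact}, this term acts as a narrow attractive well at the trap center. For $\eta=\beta+\sqrt\lambda\to0$, and uniformly in the ratio $\beta/\sqrt\lambda$, we find
\begin{equation}\label{eq:cross}
\omega_0=|\mu|+\epsilon\lambda+O(\eta^{5/2}),\quad\
\frac{\Gamma(\frac34-\frac\epsilon2)}{\Gamma(\frac14-\frac\epsilon2)}=\frac{\beta}{18\sqrt\lambda},
\end{equation}
where $\epsilon$ is the lowest root and $\mu$ is the chemical potential of the NPSE. The limit $\epsilon\lambda\to-\beta^2/162$ for $\lambda\to0$ is the known self-bound mode \cite{Pelinovsky1998,Martel2023}, and the limit $\epsilon\to1/2$ for $\beta\to0$ is the trap-bound mode. To leading order, the mode drops below the particle-emission threshold $|\mu|$ only for $\omega_z<0.061\,k^6\omega_r$. For $N=1450$, this estimate is about $2\pi\times0.06$\,Hz. Equation~\ref{eq:cross} also holds for the cubic-quintic equation of Ref.~\cite{Sinha2006}.

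In conclusion, we reduced the excitation problem of a harmonically trapped bright soliton to a product of two Schr\"odinger operators. We used this form to bound the breathing frequency of the 1D-GPE for all atom numbers and trap frequencies, and to determine its weak-trap behavior with and without radial corrections. Our statements concern small oscillations in one-dimensional mean-field models, and they do not cover the three-dimensional GPE close to collapse. Measurements with small $k$ and with an extrapolation to zero amplitude could test the predicted slope $d\omega_{sol}/d\omega_z\to1/2$, for which the variational model gives zero.

\begin{thebibliography}{99}
\bibitem{Khaykovich2002} L. Khaykovich \emph{et al.}, Science \textbf{296}, 1290 (2002).
\bibitem{Strecker2002} K. E. Strecker \emph{et al.}, Nature \textbf{417}, 150 (2002).
\bibitem{DiCarli2019} A. Di Carli \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 123602 (2019); arXiv:1905.03690.
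\bibitem{Luo2020} D. Luo \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 183902 (2020).
\bibitem{Tamura2026} H. Tamura and C.-L. Hung, arXiv:2604.13370.
\bibitem{Carr2002} L. D. Carr and Y. Castin, Phys. Rev. A \textbf{66}, 063602 (2002).
\bibitem{Stringari1996} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{Kaup1990} D. J. Kaup, Phys. Rev. A \textbf{42}, 5689 (1990).
\bibitem{Pelinovsky1998} D. E. Pelinovsky, Y. S. Kivshar, and V. V. Afanasjev, Physica D \textbf{116}, 121 (1998).
\bibitem{Martel2023} Y. Martel, arXiv:2312.11016.
\bibitem{Sroyngoen2025} W. Sroyngoen and J. R. Anglin, arXiv:2502.09016.
\bibitem{Chang2007} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. \textbf{39}, 1070 (2007).
\bibitem{Salasnich2002} L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A \textbf{65}, 043614 (2002).
\bibitem{Sinha2006} S. Sinha, A. Y. Cherny, D. Kovrizhin, and J. Brand, Phys. Rev. Lett. \textbf{96}, 030406 (2006).
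\bibitem{Busch1998} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\end{thebibliography}

\onecolumngrid
\newpage
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

\section{Theoretical methods}

\subsection{The model}

We consider Eq.~\ref{eq:model} with $\lambda>0$ and
\begin{equation}\label{S:F}
F(n)=-n^2\Big[1+\tfrac13\beta n+\sum_{j\ge2}c_j(\beta n)^j\Big],\qquad \beta\ge0,\quad c_j\ge0,
\end{equation}
where the series converges at the densities that occur. This includes the 1D-GPE ($\beta=0$), the cubic-quintic equation ($c_j=0$) and the NPSE ($\beta=3k^2/2$). The stationary state $\phi=\sqrt n$ is positive, even and normalized to one. For the 1D-GPE, it is the energy minimizer. Primes denote derivatives with respect to $z$, except on $F$. The symbol $C$ stands for constants that are independent of $z$, $\lambda$ and $\beta$ when $\lambda$ and $\beta$ are small.

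In terms of $w=-\phi'/\phi$, the stationary equation is
\begin{equation}\label{S:ric}
w^2-w'=\lambda^2z^2-2\mu+2F'(n).
\end{equation}
We differentiate and use $n'=-2wn$ to obtain $(nw')'=-2\lambda^2zn+(nK)'$, with $K=2(F/n-F')$. Since $nw'=\phi'^2-\phi\phi''$ vanishes at infinity, an integration gives
\begin{equation}\label{S:wD}
w'=D+K,\qquad D'=2wD-2\lambda^2z ,
\end{equation}
with the even, positive function $D$ of Eq.~\ref{eq:D}. Equation~\ref{S:F} implies $K\ge2n$, with equality for the 1D-GPE.

In particular, $w$ is increasing. Therefore $n(z+t)\le n(z)e^{-2w(z)t}$ and $D\le\lambda^2[z/w+1/(2w^2)]$ for $z,t>0$. This shows $D=O(z)$, and Eq.~\ref{S:ric} then gives
\begin{equation}\label{S:inf}
\lim_{z\to\infty}w/z=\lambda,\qquad \limsup_{z\to\infty}D\le\lambda .
\end{equation}
By Eq.~\ref{S:wD}, all derivatives of $w$ and $D$ grow at most polynomially. The operators below are harmonic oscillators with bounded perturbations. Their eigenfunctions are smooth and rapidly decreasing, so that integrations by parts produce no terms at infinity.

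\subsection{Factorization}

For $\psi=e^{-i\mu t}(\phi+p+iq)$, the linearized equations are $\partial_tp=L_-q$ and $\partial_tq=-L_+p$, and the modes solve $L_-L_+p=\omega^2p$. With $A=\partial_z+w$ and $A^\dagger=-\partial_z+w$, we have
\begin{equation}
L_-=\tfrac12A^\dagger A,\qquad L_+=L_-+Q,\qquad Q=2nF''(n).
\end{equation}
We define
\begin{equation}\label{S:M}
M_-=\tfrac12AA^\dagger,\qquad M_+=M_-+2w'+Q ,
\end{equation}
and claim that
\begin{equation}\label{S:id}
AL_+A^\dagger=2\lambda^2+A^\dagger M_+A .
\end{equation}
The case $\lambda=0$ underlies Refs.~\cite{Chang2007,Martel2023}.

To prove the claim, let $T=A^\dagger A$, so that $AA^\dagger=T+2w'$. For any function $f$, a direct expansion gives
\begin{equation}
A^\dagger fA=-\partial_zf\partial_z+fw^2-(fw)',\qquad
AfA^\dagger-A^\dagger fA=2(fw)',\qquad
Tf+fT-2A^\dagger fA=-f''+2f'w .
\end{equation}
We use these relations with $f=Q$ and $f=w'$, together with $Qw=-\partial_zF'(n)$, and obtain
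\begin{align}
AL_+A^\dagger-A^\dagger M_+A
&=\big(Tw'+w'T-2A^\dagger w'A\big)+2w'^2+\big(AQA^\dagger-A^\dagger QA\big)\nonumber\\
&=-w'''+2ww''+2w'^2+2(Qw)'=\partial_z^2\big[w^2-w'-2F'(n)\big].
\end{align}
By Eq.~\ref{S:ric}, the last expression is $2\lambda^2$.

Now let $L_-L_+p=\omega^2p$ with $\omega\ne0$, and set $\chi=AL_+p/(2\omega^2)$. Then $p=A^\dagger\chi$, and Eq.~\ref{S:id} gives $\frac12A^\dagger M_+A\chi=(\omega^2-\lambda^2)\chi$. If $h=A\chi$ vanishes, then $\chi\propto\phi$, $p\propto\phi'$ and $\omega=\lambda$, which is the center-of-mass mode. Otherwise, we apply $A$ and obtain Eq.~\ref{eq:fact}.

Conversely, let $M_-M_+h=\Omega^2h$ with $\Omega^2>0$, and set $\chi=A^\dagger M_+h/(2\Omega^2)$. Then $A\chi=h$, and $p=A^\dagger\chi$ solves $L_-L_+p=(\Omega^2+\lambda^2)p$. It is non-zero, because the kernel $1/\phi$ of $A^\dagger$ is not normalizable. The two maps are inverse to each other and preserve parity. The operators $M_\pm$ are positive in all cases treated below, so the condition $\Omega^2>0$ is no restriction.

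Equations~\ref{S:ric}, \ref{S:wD} and \ref{S:M} provide the explicit form $M_\pm=M\pm B$, with
\begin{equation}\label{S:MB}
M=H+2D+U,\qquad B=D+W,\qquad U=\frac{4F}{n}-3F'+nF'',\qquad W=\frac{2F}{n}-2F'+nF'' .
\end{equation}
For the 1D-GPE, $U=W=0$, which is Eq.~\ref{eq:Mpm}. As a check, non-interacting atoms have $D=\lambda$ and $\mu=\lambda/2$, and Eq.~\ref{eq:fact} gives the oscillator frequencies $\omega_j=(j+2)\lambda$.

\subsection{Spectral inequalities}

For positive $M_\pm$, the numbers $\Omega_j^{-2}=(\omega_j^2-\lambda^2)^{-1}$ are the eigenvalues of the compact, positive operator $M_+^{-1/2}M_-^{-1}M_+^{-1/2}$. They are unchanged if $M_+$ and $M_-$ are interchanged. By the min-max principle in each parity sector, $\Omega_j$ is therefore monotonic in each of the two operators. A positive Schr\"odinger operator has a strictly positive Green's function. By the Perron-Frobenius theorem, the lowest eigenvalue $\Omega^2\equiv\Omega_0^2$ of $M_-M_+$ is simple, with a positive and hence even eigenfunction $h$.

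For any normalized $f$, the Rayleigh principle and the inequality $\langle f,M_-^{-1}f\rangle\langle f,M_-f\rangle\ge1$ give
\begin{equation}\label{S:ray}
\Omega^2\le\frac{\langle f,M_+f\rangle}{\langle f,M_-^{-1}f\rangle}\le\langle f,M_+f\rangle\langle f,M_-f\rangle .
\end{equation}
If $f$ is the ground state of $M$, with eigenvalue $E$, the right-hand side is $E^2-\langle f,Bf\rangle^2\le E^2$.

For a lower bound, we set $h_\pm=h\pm M_+h/\Omega$. These functions satisfy $Mh_++Bh_-=\Omega h_+$ and $Mh_-+Bh_+=-\Omega h_-$. We eliminate $h_-$ and find
\begin{equation}
\Omega\|h_+\|^2=\langle h_+,Mh_+\rangle-\langle Bh_+,(M+\Omega)^{-1}Bh_+\rangle .
\end{equation}
Since $(M+\Omega)^{-1}\le(E+\Omega)^{-1}$, the two estimates combine to
\begin{equation}\label{S:schur}
\min\operatorname{spec}\Big(M-\frac{B^2}{E+\Omega}\Big)\le\Omega\le E .
\end{equation}

\section{Properties of the ground state}

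\subsection{Comparison with the free soliton}

In this subsection, $F$ is any function of the form of Eq.~\ref{S:F}, and $z\ge0$. Let $s(z)=\int_0^zn\,dt$. Equation~\ref{S:wD} gives $w\ge2s$, and hence $s'=n=2\int_z^\infty wn\,dt\ge\frac12-2s^2$. An integration shows that
\begin{equation}\label{S:tanh}
w\ge2s\ge\tanh z .
\end{equation}
It follows that $n(t)/n(z)\le\cosh^2z/\cosh^2t$ for $t\ge z$, so that
\begin{equation}\label{S:d}
D\le\lambda^2d,\qquad d(z)=2\cosh^2z\int_z^\infty t\sech^2t\,dt=z+\tfrac12+c(z).
\end{equation}
With $y=e^{-2z}$, the remainder is $c=zy+(1+y)^2\ln(1+y)/(2y)-\frac12$. It is bounded, and it is non-negative because $\ln(1+y)\ge y/(1+y)$. Its integral is
\begin{equation}\label{S:c}
\int_0^\infty c\,dz=\frac14+\frac14\int_0^1\left[\frac{\ln(1+y)-y}{y^2}+\frac{2\ln(1+y)}{y}+\ln(1+y)\right]dy=\frac14+\frac{\pi^2}{24},
\end{equation}
since the three terms in the bracket contribute $1-2\ln2$, $\pi^2/6$ and $2\ln2-1$. We extend $c$ and $d$ to even functions.

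\subsection{Monotonicity of $D$}

From here until Sec.~\ref{S:trans}, we consider the 1D-GPE, for which $w'=D+2n$. The function $P=D'/2=wD-\lambda^2z$ satisfies $P'=w'D+2wP-\lambda^2$. A second differentiation, with $w''=2P-4nw$, gives
\begin{equation}
-(nP')'+(2D+4w')\,nP=4n^2wD .
\end{equation}
The right-hand side is non-negative for $z\ge0$, the coefficient $2D+4w'$ is positive, and $P(0)=0$. We multiply by $\min(P,0)$ and integrate over $z>0$, which shows that $P\ge0$. Thus $D$ increases with $|z|$, and Eq.~\ref{S:inf} gives $D\le\lambda$.

We also need the function $u=w-\lambda z$. It obeys $uD=P+\lambda z(\lambda-D)$ and $u=2s-\int_0^z(\lambda-D)\,dt$. Altogether, for $z\ge0$,
\begin{equation}\label{S:signs}
D'\ge0,\qquad 0<D\le\lambda,\qquad 0\le u\le1 .
\end{equation}
In terms of $u$, Eq.~\ref{S:ric} reads
\begin{equation}\label{S:nu}
2\nu=u^2+2\lambda zu-u'+4n=\lambda+u(w+\lambda z)-D+2n .
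\end{equation}

\subsection{Central values and chemical potential}

We mark values at $z=0$ by a subscript 0. The central values satisfy
\begin{equation}\label{S:center}
w_0'D_0\ge\lambda^2,\qquad 2n_0\left(1-D_0^2/\lambda^2\right)\ge1 .
\end{equation}
The first inequality is $P'(0)\ge0$. For the second, we integrate by parts and use $D\ge D_0$,
\begin{equation}
n_0=2\int_0^\infty wn\,dz=2\int_0^\infty(D+2n)\big(\tfrac12-s\big)\,dz
\ge\frac12+2D_0\int_0^\infty zn\,dz=\frac12+\frac{n_0D_0^2}{\lambda^2}.
\end{equation}
In particular, $n_0\ge\frac12$ and $D_0<\lambda$. Equation~\ref{S:nu} at $z=0$ then gives $\nu\ge\frac12$, so that $M_\pm$ are positive.

We write the energy per atom as $\mathcal E=E_{kin}+E_{trap}-I$, with $I=\int n^2dz$. The relation $\mu=\mathcal E-I$ and the virial identity $2E_{kin}-2E_{trap}-I=0$ give $-\mu=4E_{trap}-3\mathcal E$. The free soliton $n=\frac12\sech^2z$ minimizes $E_{kin}-I$, with the value $-\frac16$, and it is also a trial state in the trap. Hence $-\frac16+E_{trap}\le\mathcal E\le-\frac16+\pi^2\lambda^2/24$, and
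\begin{equation}\label{S:mu}
\frac12+4E_{trap}-\frac{\pi^2\lambda^2}{8}\ \le\ -\mu\ \le\ \frac12+E_{trap}\ \le\ \frac12+\frac{\pi^2\lambda^2}{24}.
\end{equation}

\section{Soliton breathing frequency}

\subsection{Ordering of the modes}

Equation~\ref{S:signs} gives $H\le M_-\le H+\lambda$ and $H\le M_+\le H+3\lambda$, and the eigenvalues of $H$ are $\nu+j\lambda$. By monotonicity,
\begin{equation}
\lambda^2+(\nu+j\lambda)^2\le\omega_j^2\le\lambda^2+[\nu+(j+1)\lambda][\nu+(j+3)\lambda]=[\nu+(j+2)\lambda]^2 ,
\end{equation}
which proves Eq.~\ref{eq:ladder}. With $B^2\le\lambda^2$, Eq.~\ref{S:schur} gives $E^2-\lambda^2\le\Omega^2\le E^2$, which is Eq.~\ref{eq:Ebound}.

\subsection{Lower bound}

Let $G=(\lambda/\pi)^{1/4}e^{-\lambda z^2/2}$, so that $HG=\nu G$. We apply the two operators in reversed order and use $D''=2D^2+4nD+2wD'-2\lambda^2$. The result is $M_+M_-G=RG$, with the even function
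\begin{equation}
R=(\nu+D)(\nu+3D)-\tfrac12D''+\lambda zD'=\nu^2+\lambda^2+(4\nu-2n)D+2D^2-uD' .
\end{equation}
With $u'=D+2n-\lambda$, its derivative is
\begin{align}
R'&=(4\nu-4n+3D+\lambda-2uw)D'+4\lambda z\,nD+2u(\lambda^2-D^2)\nonumber\\
&=(3\lambda+D+2\lambda zu)D'+4\lambda z\,nD+2u(\lambda^2-D^2),
\end{align}
where the second line follows from Eq.~\ref{S:nu}. By Eq.~\ref{S:signs}, every term is non-negative for $z\ge0$, and hence $R\ge R(0)$. Because the lowest eigenfunction $h$ is positive,
\begin{equation}
\Omega^2\langle h,G\rangle=\langle M_-M_+h,G\rangle=\langle h,RG\rangle\ge R(0)\langle h,G\rangle .
\end{equation}
At the center, $2\nu=\lambda-D_0+2n_0$, which gives $R(0)=(\nu+D_0)^2+\lambda^2+\lambda D_0$ and $2(\nu+D_0)=\lambda+w_0'$. We arrive at
\begin{equation}\label{S:low}
\omega_0^2\ge2\lambda^2+\lambda D_0+\tfrac14(\lambda+w_0')^2 .
\end{equation}
Since $w_0'\ge2n_0\ge1$, this proves the second inequality of Eq.~\ref{eq:simple}.

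It remains to eliminate the central values. We set $v=D_0/\lambda\in(0,1)$ and
\begin{equation}
\Phi(v)=2+v+\frac{(1+v)^2}{4v^2}=4+\frac{(1-v)^2(1+4v)}{4v^2},
\end{equation}
which decreases on $(0,1)$. The solution $x$ of $x=\lambda(1-x^2)^2$ is unique in this interval, and it satisfies $\lambda/x=1/(1-x^2)+\lambda x$. We distinguish two cases.
\begin{itemize}
\item For $v\le x$, the first inequality of Eq.~\ref{S:center} gives $w_0'\ge\lambda/v$. Equation~\ref{S:low} then yields $\omega_0^2\ge\lambda^2\Phi(v)\ge\lambda^2\Phi(x)$.
\item For $v\ge x$, the second inequality gives $w_0'=2n_0+\lambda v\ge1/(1-x^2)+\lambda x=\lambda/x$. Together with $D_0\ge\lambda x$, this again yields $\omega_0^2\ge\lambda^2\Phi(x)$.
\end{itemize}
Inserting $\lambda/x=(1-x^2)^{-2}$ and restoring units gives Eq.~\ref{eq:lower}.

The first inequality of Eq.~\ref{eq:simple} follows if the coefficient of $\omega_b^2$ in Eq.~\ref{eq:lower} is at least $1+\lambda$. This is equivalent to $1+4x\ge(1+x)^2[(1-x^2)^2+x]$. It holds because $(1-x^2)^2\le1-x^2$ and $1+4x-(1+x)^2(1+x-x^2)=x(1-x)^2+x^4$.

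\subsection{Upper bounds}

We denote averages with the weight $G^2$ by $\langle\cdot\rangle_G$. Equation~\ref{S:ray} with $f=G$ gives $\Omega^2\le(\nu+\langle D\rangle_G)(\nu+3\langle D\rangle_G)$. Equation~\ref{S:mu} gives $\nu\le\bar\nu$. Equations~\ref{S:d} and \ref{S:c}, with $\langle|z|\rangle_G=(\pi\lambda)^{-1/2}$ and $G^2\le\sqrt{\lambda/\pi}$, give $\langle D\rangle_G\le\bar D$. This proves Eq.~\ref{eq:upper}.

Next, we average the first form of Eq.~\ref{S:nu}. Since $\langle u'\rangle_G=2\lambda\langle zu\rangle_G$, we obtain
\begin{equation}
\nu=\tfrac12\langle u^2\rangle_G+2\langle n\rangle_G\le\tfrac12+2\sqrt{\lambda/\pi}.
\end{equation}
Together with $\omega_0\le\nu+2\lambda$, this proves Eq.~\ref{eq:upper2}.

\section{Weak-trap expansion}

We first show that Eqs.~\ref{S:tanh} and \ref{S:d} are almost equalities for small $\lambda$. Let $\delta=w-\tanh z\ge0$ for $z\ge0$. From $w'+w^2=\lambda^2z^2-2\mu+2D$ and Eqs.~\ref{S:d} and \ref{S:mu},
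\begin{equation}
\delta'+(w+\tanh z)\,\delta=\lambda^2z^2-2\mu-1+2D\le C\lambda^2(1+z)^2 .
\end{equation}
Hence $(\delta\cosh^2z)'\le C\lambda^2(1+z)^2\cosh^2z$, and $\delta\le C\lambda^2(1+z)^2$. For $z,t\ge0$, it follows that
\begin{equation}\label{S:ratio}
\frac{n(z+t)}{n(z)}\ge\frac{\cosh^2z}{\cosh^2(z+t)}\left[1-C\lambda^2t(1+z+t)^2\right].
\end{equation}
We insert this into Eq.~\ref{eq:D} and use $\cosh(z+t)\ge\cosh z\cosh t$. We also use Eq.~\ref{S:ratio} at $z=0$, with $n_0\ge\frac12$, to obtain $E_{trap}\ge\pi^2\lambda^2/24-C\lambda^4$. With Eq.~\ref{S:mu}, the results are
\begin{equation}\label{S:asym}
0\le\lambda^2d-D\le C\lambda^4(1+|z|)^3,\qquad -\mu=\frac12+\frac{\pi^2\lambda^2}{24}+O(\lambda^4).
\end{equation}

By Eq.~\ref{S:schur}, $\Omega$ lies between the lowest eigenvalues of $M-D^2/E$ and $M$, with $E\ge\frac12$. We compare both to $M_*=H+2\lambda^2|z|+\lambda^2$. In the variable $\xi=\sqrt\lambda\,z$, its lowest eigenvalue is $E_*=-\mu+\lambda^2+\lambda e(2\sqrt\lambda)$, where $e(b)$ is the ground-state energy of $\frac12(-\partial_\xi^2+\xi^2)+b|\xi|$.
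\begin{itemize}
\item From above, $M\le M_*+2\lambda^2c$. The ground-state density of $M_*$ is at most $C\sqrt\lambda$, and $c$ is integrable. Thus $E\le E_*+C\lambda^{5/2}$.
\item From below, $M-D^2/E\ge M_*-C\lambda^4(1+|z|)^3$. In the variable $\xi$, the operator $(M-D^2/E+\mu)/\lambda$ is a unit oscillator with a uniformly bounded perturbation. Its ground state therefore has $\langle\xi^4\rangle\le C$, and $\langle|z|^3\rangle\le C\lambda^{-3/2}$. Taking the expectation value in this state gives $\Omega\ge E_*-C\lambda^{5/2}$.
\end{itemize}

To calculate $e(b)$, we complete the square. For $\xi>0$, the ground state is the decaying oscillator solution $\chi(\xi+b)$ with energy $\epsilon=e+b^2/2$, subject to $\chi'(b)=0$. The function $\rho=-\chi'/\chi$ of this parabolic cylinder function obeys
\begin{equation}\label{S:rho}
\rho'(\xi)=\rho^2-\xi^2+2\epsilon,\qquad \rho(0)=\frac{2\,\Gamma(\frac34-\frac\epsilon2)}{\Gamma(\frac14-\frac\epsilon2)} .
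\end{equation}
For $\epsilon=\frac12+\theta$ with $\theta=O(b)$, we have $\rho(0)=-\sqrt\pi\,\theta(1+\theta\ln2)+O(b^3)$ and $\rho(b)=\rho(0)+(1+2\theta)b+O(b^3)$. The condition $\rho(b)=0$ gives
\begin{equation}
e(b)=\frac12+\frac{b}{\sqrt\pi}+\left(\frac{2-\ln2}{\pi}-\frac12\right)b^2+O(b^3).
\end{equation}
Finally, $\omega_0=\sqrt{\Omega^2+\lambda^2}=\Omega+\lambda^2+O(\lambda^3)$. Collecting all terms,
\begin{equation}
\omega_0=\frac12+\frac\lambda2+\frac{2}{\sqrt\pi}\lambda^{3/2}+\left[\frac{\pi^2}{24}+\frac{4(2-\ln2)}{\pi}\right]\lambda^2+O(\lambda^{5/2}),
\end{equation}
which is Eq.~\ref{eq:series}.

\section{Transverse corrections}\label{S:trans}

We return to Eq.~\ref{S:F} with fixed $c_j$ and small $\eta=\beta+\sqrt\lambda$. We consider a stationary state on the low-density branch, defined by $n_0\le1$. (The free 1D soliton has $n_0=\frac12$.)

Equation~\ref{S:tanh} gives $n\le\sech^2z$. Equations~\ref{S:wD} and \ref{S:d} give $0\le w-2s\le C(\beta+\lambda^2)(1+z)^2$ for $z\ge0$. Therefore $n=2\int_z^\infty wn\,dt=\frac12-2s^2+O(\beta+\lambda^2)$, uniformly in $z$. Together with Eq.~\ref{S:ric} at $z=0$, this shows that
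\begin{equation}
\int n^2dz=2\int_0^{1/2}n\,ds=\tfrac13+O(\beta+\lambda^2),\qquad -\mu=\tfrac12+O(\beta+\lambda^2).
\end{equation}
From Eq.~\ref{S:MB}, $U=-\frac13\beta n^2+O(\beta^2n^3)$ and $W=O(\beta n^2)$. Hence $\int U\,dz=-\beta/9+O(\eta^2)$, and $M_\pm\ge\frac14$ for small $\eta$.

We compare the three operators
\begin{equation}
M+\mu,\qquad M+\mu-B^2/E,\qquad H_\delta=-\tfrac12\partial_z^2+\tfrac12\lambda^2z^2-\tfrac{\beta}{9}\,\delta(z),
\end{equation}
where $\delta(z)$ is now the Dirac function. The trial state $G$ shows that their ground-state energies are at most $C\eta^2$. A normalized function $f$ satisfies $\|f\|_\infty^2\le\|f'\|$, so the negative terms in the three energies are bounded by $C\beta\|f'\|+C\lambda^4(1+\|zf\|^2)$. Each of the three ground states therefore obeys
\begin{equation}
\|f'\|+\lambda\|zf\|\le C\eta .
\end{equation}
For such a function,
\begin{gather}
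\langle f,Df\rangle\le C\lambda^2(1+\|zf\|)\le C\eta^3,\qquad
\langle f,B^2f\rangle\le C\lambda^4(1+\|zf\|^2)+C\beta^2\|f\|_\infty^2\le C\eta^3,\\
\Big|\langle f,Uf\rangle+\tfrac{\beta}{9}f(0)^2\Big|\le\int|U|\,\big|f(z)^2-f(0)^2\big|\,dz+C\eta^3\le C\eta^{5/2},
\end{gather}
where the last step uses $|f(z)^2-f(0)^2|\le2|z|^{1/2}\|f'\|^{3/2}$.

We use each ground state as a trial state for the other two operators, and conclude that the three energies agree up to $O(\eta^{5/2})$. By Eq.~\ref{S:schur} and $\omega_0-\Omega=O(\lambda^2)$, we obtain $\omega_0=|\mu|+\epsilon\lambda+O(\eta^{5/2})$, where $\epsilon\lambda$ is the ground-state energy of $H_\delta$.

This is the known problem of an oscillator with a contact potential \cite{Busch1998}. The jump condition at the origin is $\rho(0)=\beta/(9\sqrt\lambda)$, with $\rho(0)$ from Eq.~\ref{S:rho}, which proves Eq.~\ref{eq:cross}. The root $\epsilon$ changes sign at $\sqrt\lambda=\beta\,\Gamma(\frac14)/[18\,\Gamma(\frac34)]$. For the NPSE, with $\beta=3k^2/2$ and $\lambda=\omega_z/(k^2\omega_r)$, this is $\omega_z\approx0.061\,k^6\omega_r$.

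\end{document}
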